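# A short proof of the positivity of the CM line bundle for K-stable log Fano pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posva proved that the CM line bundle of a family of log Fano pairs is big if the family has maximal variation and its general fibre is uniformly K-stable. We deduce this from Kollár's ampleness lemma and one slope inequality, proved by a single application of Kawamata–Viehweg vanishing. The proof uses no product trick, no perturbation of the boundary, no minimal model program and no earlier positivity theorem for the CM line bundle.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. A *family* $f:(X,D)\to T$ consists of

- a flat morphism of normal projective varieties, with connected normal fibres of dimension $n\ge1$, and
- an effective $\mathbb Q$-divisor $D$ whose support contains no fibre, such that $L:=-(K_{X/T}+D)$ is $\mathbb Q$-Cartier and $f$-ample.

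Its *CM line bundle* is $\lambda=-f_*(L^{n+1})$. The family has *maximal variation* if, over some dense open subset of $T$, each isomorphism class of pairs occurs for only finitely many closed fibres $(X_t,D_t)$. A Fano pair is *uniformly K-stable* if it is klt and its stability threshold satisfies $\delta>1$.

**Theorem.** *Let $f:(X,D)\to T$ be a family.*

**(a)** *If the geometric generic fibre is uniformly K-stable and $f$ has maximal variation, then $\lambda$ is big.*

**(b)** *If all geometric fibres are uniformly K-stable, then $\lambda$ is nef. If moreover the variation is maximal over every subvariety of $T$ (for example, if each isomorphism class occurs finitely often), then $\lambda$ is ample.*

This is the main theorem of [Po]. There, part (a) also assumes that every fibre is klt, which we do not need.

The ampleness statement in [Po] says only "maximal variation". It has to be read as in (b), which is how its proof uses it. Section 6 shows that the hypothesis in (b) is necessary, and that maximal variation over $T$ alone does not suffice.

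### Previous proofs

Codogni and Patakfalvi [CP1] proved the theorem for $D=0$. Posva's proof for pairs has four stages.

1. It quotes from [CP1] the semipositivity of $\lambda$ and a bound on the nef threshold of $L$.
2. It applies the ampleness lemma of Kollár [Ko], in the form given by Kovács and Patakfalvi [KP].
3. It converts the result into bounds on intersection numbers, using fibre products of many copies of $X$ and of the components of $D$ (the "product trick").
4. It compares these numbers with $\lambda$ by perturbing $D$. This uses the minimal model program and the openness of uniform K-stability.

Xu and Zhuang [XZ] extended the theorem to reduced uniformly K-stable pairs. Together with [LXZ], this gives the projectivity of K-moduli spaces; see also the book [Xu]. Their argument also uses the product trick and a perturbation of the boundary. Hattori [Ha] extended the theorem to specially K-stable polarized pairs. Codogni and Patakfalvi [CP2] found a short proof of stage 1 from Fujino's semipositivity theorem.

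To my knowledge, the shortest existing route to the theorem is [CP2] followed by the remaining stages of [Po] or [XZ].

### What is new

The contribution of this paper is the proof. Over a curve, the ampleness lemma requires an upper bound for the degree of $f_*\mathcal O_{D_j}(mL)$, where $D_j$ is a component of $D$. We obtain it from a *lower* bound on the slopes of the kernel
$$f_*\mathcal O_X(mL-D_j)\subset f_*\mathcal O_X(mL).$$
Because $D_j$ has positive coefficient in $D$, the rounding in the vanishing theorem imposes vanishing along $D_j$ at no cost. It does not matter whether $D_j$ is $\mathbb Q$-Cartier. The resulting inequality, Proposition 1, replaces stages 1, 3 and 4.

Several ingredients are borrowed. Combining Harder–Narasimhan filtrations with basis type divisors comes from [CP1, XZ, CP2]. The nef divisors attached to such a filtration are Xiao's [Xi]. Feeding the base locus of a direct image back into a vanishing theorem is Viehweg's trick, as used in [PS]. Lemma 2 and its proof are essentially Kollár's, and are included for completeness.

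## 2. Standard facts

Families pull back along morphisms $T'\to T$ of normal projective varieties. The class $\lambda$ is $\mathbb Q$-Cartier, and both $L$ and $\lambda$ commute with such pullbacks [CP1, §§2.4 and 3]. A *curve* $C\to T$ means a non-constant morphism from a smooth projective curve. Besides foundational results, we use four facts.

**(F1) Basis type divisors** ([FO], [BJ, Theorem 4.4]; for pairs, [CP1, Theorem 4.6]). Let $(X,D)$ be a log Fano pair over an algebraically closed field of characteristic zero, and put $L=-(K_X+D)$. An *$\ell$-basis type divisor* is
$$B=\frac1{\ell N}\sum_{i=1}^N\operatorname{div}(s_i),$$
where $s_1,\dots,s_N$ is a basis of $H^0(X,\ell L)$. Then $\delta(X,D)=\lim_\ell\inf_B\operatorname{lct}(X,D;B)$. So if $1<1+\varepsilon<\delta(X,D)$, the following holds for all sufficiently divisible $\ell$:
$$(X,D+(1+\varepsilon)B)\ \text{ is klt for every $\ell$-basis type divisor }B.\tag{$*_\ell$}$$

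**(F2) Bundles on curves** [La, 6.1.18, 6.2.12, 6.4.15]. Let $V\neq0$ be a vector bundle on a smooth projective curve $C$. Write $\mu(V)=\deg V/\operatorname{rk}V$, and let $\mu_{\min}(V)$ be its smallest Harder–Narasimhan slope.

1. We have $\mu_{\min}(V)=\inf \deg A/\deg\tau$, taken over finite covers $\tau:C'\to C$ and invertible quotients $\tau^*V\to A$. In particular, $\mu_{\min}(\tau^*V)\ge\deg\tau\cdot\mu_{\min}(V)$.
2. Let $h:Y\to C$ be a morphism from a projective variety, with fibre class $F$. If $M$ is an invertible quotient of $h^*V$, then $M-\mu_{\min}(V)F$ is nef.
3. We have $\mu_{\min}(\operatorname{Sym}^b(V^{\oplus e}))\ge b\,\mu_{\min}(V)$ for $b,e\ge1$.

**(F3) Kawamata–Viehweg vanishing** [La, 9.1.18]. Let $Y$ be smooth and projective, $M$ a Cartier divisor, and $\Theta$ a $\mathbb Q$-divisor with simple normal crossing support and fractional part $\{\Theta\}$. If $M-K_Y-\{\Theta\}$ is nef and big, then $H^1(Y,M)=0$.

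**(F4) Pseudo-effectivity** [BDPP], [La, §11.4.C]. A $\mathbb Q$-divisor on a smooth projective variety is pseudo-effective if it has non-negative degree on every curve meeting a fixed dense open set.

## 3. The slope inequality

**Proposition 1.** *Let $g:(Z,\Delta)\to C$ be a family over a smooth curve, and put $L=-(K_{Z/C}+\Delta)$. Let $\varepsilon\in(0,1)$ be rational and at most every nonzero coefficient of $\Delta$. Suppose that $\ell L$ is Cartier and $g$-very ample, and that the geometric generic fibre satisfies $(*_\ell)$. Put $E_\ell=g_*\mathcal O_Z(\ell L)$.*

*Let $m\geq1$ be an integer with $mL$ Cartier, and let $G$ be a reduced divisor, possibly zero, contained in $\operatorname{Supp}\Delta$. If $V=g_*\mathcal O_Z(mL-G)$ is nonzero, then*
$$\frac{\mu_{\min}(V)}m\ \ge\ \Big(1+\frac1\varepsilon\Big)\frac{\mu(E_\ell)}\ell .\tag{1}$$
*In particular, $\deg E_\ell\le0$.*

*Proof.* Put $\nu=\mu_{\min}(V)$ and $s=\mu(E_\ell)/\ell$. Let $\eta$ be the generic point of $C$. We will show that every invertible quotient $A$ of $V$ satisfies
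$$\deg A\ \ge\ \beta:=(1+\varepsilon)s+\Big(1-\frac\varepsilon m\Big)\nu.\tag{2}$$

*Step 1: two nef divisors.* Let $0=W_0\subset W_1\subset\dots\subset W_u=E_\ell$ be the Harder–Narasimhan filtration. Put $n_i=\operatorname{rk}(W_i/W_{i-1})$ and $N=\sum n_i$. Then $\sum n_i\,\mu_{\min}(W_i)=\deg E_\ell$.

The base ideal of $V$ is the image of $g^*V\otimes\mathcal O_Z(-mL)\to\mathcal O_Z$, and the base ideals of $W_1,\dots,W_u$ are defined likewise. Let $\pi:Y\to Z$ be a log resolution of $(Z,\Delta)$ and of these ideals. On $Y$ they become $\mathcal O_Y(-R)$ and $\mathcal O_Y(-R_i)$, and $R_u=0$.

Put $h=g\circ\pi$, let $F$ be the class of a fibre of $h$, and write $L$ also for $\pi^*L$. By (F2.2), the divisors
$$P=mL-R-\nu F,\qquad P_i=\ell L-R_i-\mu_{\min}(W_i)F$$
are nef. Put $S=\frac1{\ell N}\sum n_iR_i$. Then
$$P':=L-S-sF=\frac1{\ell N}\sum n_iP_i$$
is nef. Also $P'^{\,n}\cdot F>0$, because $P_u^n\cdot F=(\ell L)^n\cdot F>0$.

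*Step 2: rounding recovers $V$.* Define $\Delta_Y$ by $K_Y+\Delta_Y=\pi^*(K_Z+\Delta)$, and set
$$\Theta=\Delta_Y+(1+\varepsilon)S+\Big(1-\frac\varepsilon m\Big)R,\qquad V'=h_*\mathcal O_Y(mL-\lfloor\Theta\rfloor).$$
We claim that $V'\subset V$, with equality at $\eta$.

Since $\Delta\ge\varepsilon G$ and $\pi_*R\ge G$, we have $\pi_*\Theta\ge\varepsilon G+(1-\varepsilon)G=G$. Thus $\pi_*\lfloor\Theta\rfloor\ge G$, which gives $V'\subset V$.

Next, form a basis of $H^0(Z_\eta,\ell L)$ by lifting bases of the spaces $(W_i/W_{i-1})_\eta$. Its basis type divisor $B$ satisfies $\pi^*B\ge S$ on $Y_\eta$. By $(*_\ell)$, all coefficients of $\Delta_Y+(1+\varepsilon)S$ on $Y_\eta$ are therefore less than $1$. As $R$ is integral and effective, it follows that $\lfloor\Theta\rfloor\le R$ on $Y_\eta$. Every element of $V_\eta$ vanishes along $R$, so it lies in $V'_\eta$. This proves the claim.

*Step 3: vanishing.* Suppose that $V\to A$ is an invertible quotient with $\deg A<\beta$. Put
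$$M=mL-\lfloor\Theta\rfloor+h^*(K_C-A).$$
Since $K_{Y/C}+\Delta_Y\equiv-L$, we have
$$
\begin{aligned}
M-K_Y-\{\Theta\}&\equiv(m+1)L-(1+\varepsilon)S-\Big(1-\frac\varepsilon m\Big)R-(\deg A)F\\
&=(1+\varepsilon)P'+\Big(1-\frac\varepsilon m\Big)P+(\beta-\deg A)F .
\end{aligned}
$$
This is a positive combination of nef classes. Its top self-intersection is positive because $P'^{\,n}\cdot F>0$, so it is big. By (F3), $H^1(Y,M)=0$.

The Leray spectral sequence now gives $H^1(C,V'\otimes\omega_C\otimes A^{-1})=0$. By Serre duality, $\operatorname{Hom}(V',A)=0$. But the composite $V'\to V\to A$ is nonzero by Step 2. This contradiction proves (2).

*Step 4: conclusion.* Let $\tau:C'\to C$ be a finite cover. The pulled-back family satisfies the same hypotheses. Indeed, the components of $\Delta$ dominate $C$, so in characteristic zero $G$ stays reduced and the coefficients of $\Delta$ are unchanged. By flat base change, the corresponding bundles are $\tau^*V$ and $\tau^*E_\ell$.

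Applying (2) over $C'$, we find that every invertible quotient of $\tau^*V$ has degree at least $\beta\deg\tau$. Hence $\nu\ge\beta$ by (F2.1). This says $\varepsilon\nu/m\ge(1+\varepsilon)s$, which is (1).

Finally, taking $m=\ell$ and $G=0$ gives $\mu(E_\ell)\ge\mu_{\min}(E_\ell)\ge(1+1/\varepsilon)\mu(E_\ell)$. So $\mu(E_\ell)\le0$. ∎

## 4. Kollár's lemma

**Lemma 2** (cf. [Ko, 3.9], [KP, §5]). *Let $T$ be a smooth projective variety with an ample line bundle $H$. Let $E$ be a vector bundle on $T$, and let $\operatorname{Sym}^dE\to Q_j$ be finitely many nonzero locally free quotients, with kernels $K_j$. Call closed points $t,t'$ equivalent if some isomorphism $E_t\to E_{t'}$ carries $K_{j,t}$ to $K_{j,t'}$ for all $j$. Suppose that the equivalence classes in some dense open set are finite.*

*Then there are integers $a,b>0$ such that, for every curve $C\to T$ meeting a suitable dense open set,*
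$$H\cdot C\ \le\ a\sum_j\deg Q_j|_C\ -\ b\,\mu_{\min}(E|_C).\tag{3}$$

*Proof.* Put $e=\operatorname{rk}E$, $q=\sum\operatorname{rk}Q_j$ and $\Lambda=\bigotimes\det Q_j$. Let $\rho:\mathbf P\to T$ be the bundle of lines in $\mathcal Hom(\mathcal O_T^{\oplus e},E)=E^{\oplus e}$. The tautological map $\mathcal O_{\mathbf P}^{\oplus e}\to\rho^*E\otimes\mathcal O(1)$ induces maps
$$\operatorname{Sym}^d(k^e)\otimes\mathcal O_{\mathbf P}\longrightarrow\rho^*Q_j\otimes\mathcal O(d).$$
Take products of their maximal minors, one for each $j$. These are sections of $\mathcal A=\rho^*\Lambda\otimes\mathcal O(dq)$, and they define a rational map $\phi:\mathbf P\dashrightarrow\mathbb P^w$.

At a frame $k^e\cong E_t$, the map $\phi$ gives the Plücker–Segre coordinates of the subspaces $K_{j,t}\subset\operatorname{Sym}^d(k^e)$. So two frames with the same image lie over equivalent points.

Let $\Gamma\subset T\times\mathbb P^w$ be the closure of the image of $(\rho,\phi)$. By hypothesis, $\Gamma\to\mathbb P^w$ is generically finite onto its image. Thus $\mathcal O_\Gamma(1)$ is big, and $\mathcal O_\Gamma(a)\otimes \mathrm{pr}_T^*H^{-1}$ has a nonzero section for some $a>0$.

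Outside a closed subset of $\mathbf P$ of codimension at least two, $\phi$ is a morphism and $\phi^*\mathcal O(1)\subset\mathcal A$. The section therefore pulls back and extends to a nonzero section of $\mathcal A^a\otimes\rho^*H^{-1}$. Put $b=adq$. Pushing forward to $T$ gives a nonzero map
$$\operatorname{Sym}^b(E^{\oplus e})\longrightarrow\Lambda^a\otimes H^{-1}.$$
If $C$ meets the open set where this map is surjective, (F2.3) gives $a\,\Lambda\cdot C-H\cdot C\ge b\,\mu_{\min}(E|_C)$. This is (3). ∎

## 5. Proof of the theorem

Write $D=\sum_{j=1}^Jc_jD_j$ with $D_j$ prime and $c_j>0$. Each $D_j$ dominates $T$, since it meets every fibre in dimension at most $n-1$. In both parts of the theorem, the geometric generic fibre has $\delta>1$. Fix a rational $\varepsilon>0$ smaller than $1$, $\delta-1$ and all the $c_j$.

Choose $r$ so that for every positive multiple $\ell$ of $r$:

- $\ell L$ is Cartier and $f$-very ample, with no higher direct images;
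- the geometric generic fibre satisfies $(*_\ell)$, which is possible by (F1).

From now on $\ell$ is such a multiple. The sheaves $E_\ell=f_*\mathcal O_X(\ell L)$ are locally free and commute with base change. Put
$$\lambda_\ell=-\frac{c_1(E_\ell)}{\ell\operatorname{rk}E_\ell},\qquad v=(L|_{X_t})^n .$$

For a curve $C\to T$ with $Z=X\times_TC$, Riemann–Roch gives $\operatorname{rk}E_\ell=v\ell^n/n!+O(\ell^{n-1})$ and
$$\deg E_\ell|_C=\chi(Z,\ell L)-\chi(\mathcal O_C)\operatorname{rk}E_\ell=-\frac{\ell^{n+1}}{(n+1)!}\,\lambda\cdot C+O(\ell^n).$$
Hence, as $\ell\to\infty$,
$$\lambda_\ell\longrightarrow\frac{\lambda}{(n+1)v}\quad\text{in }N^1(T)_{\mathbb R}.\tag{4}$$

### Proof of (a)

*Step 1: applying Lemma 2.* Choose a smooth dense open set $U\subset T$ over which each $D_j$ is flat with reduced fibres, $D_t=\sum c_j(D_j)_t$, and each isomorphism class of fibres occurs finitely often. Embed $X$ in $\mathbb P_T(E_r)$. By Serre's theorems we can fix $d\gg0$ such that, with $m=rd$:

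- the maps $\operatorname{Sym}^dE_r\to E_m$ and $E_m\to f_*\mathcal O_{D_j}(mL)$ are surjective;
- over $U$, the sheaves $f_*\mathcal O_{D_j}(mL)$ are locally free and commute with base change;
- for $t\in U$, the subschemes $X_t$ and $(D_j)_t$ are cut out by their equations of degree $d$.

The quotients $E_m\to f_*\mathcal O_{D_j}(mL)$ define sections over $U$ of Grassmann bundles of $E_m$. Replace $T$ by a smooth projective birational model, unchanged over $U$, on which these sections extend, and pull the family back. This does not affect the bigness of $\lambda$. We now have exact sequences of vector bundles on $T$,
$$0\to V_j\to E_m\to Q_j\to0,\qquad Q_j|_U=f_*\mathcal O_{D_j}(mL)|_U\qquad(1\le j\le J).$$
Also put $Q_0=E_m$ and $V_0=0$.

At $t\in U$, the kernels of the maps $\operatorname{Sym}^dE_r\to Q_j$, for $0\le j\le J$, cut out $X_t$ and the $(D_j)_t$. So points of $U$ that are equivalent in the sense of Lemma 2 have isomorphic fibres $(X_t,D_t)$. Fix an ample $H$. Lemma 2 then gives (3) with $E=E_r$, for constants $a,b$ that do not depend on $\ell$.

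*Step 2: spreading out $(*_\ell)$.* Fix $\ell$. In the frame bundle of $E_\ell|_U$, consider the bases whose divisor $B$ makes $(X_t,D_t+(1+\varepsilon)B)$ non-klt. They form a constructible set, as one sees by spreading out log resolutions and using Noetherian induction. Its image in $U$ is constructible and misses the generic point. So $(*_\ell)$ holds for all geometric fibres over a dense open set $U_\ell\subset U$.

*Step 3: applying Proposition 1.* Let $C\to T$ be a curve that meets $U_\ell$, $U_m$ and the open set of Lemma 2. Let $\eta$ be its generic point, and let $g:(Z,\Delta)\to C$ be the pulled-back family. The nonzero coefficients of $\Delta$ are at least $\varepsilon$.

For $j\ge1$, let $G_j\subset Z$ be the closure of $(D_j)_\eta$. It is a reduced divisor contained in $\operatorname{Supp}\Delta$. We have
$$V_j|_C=g_*\mathcal O_Z(mL-G_j),$$
because both sides are saturated subsheaves of $E_m|_C$ with the same generic fibre.

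Put $\theta=1+1/\varepsilon$. Proposition 1 gives
$$\mu_{\min}(E_r|_C)\ge-\theta r\,(\lambda_\ell\cdot C),\qquad \deg V_j|_C\ge-\theta m\operatorname{rk}(V_j)\,(\lambda_\ell\cdot C).$$
Its last assertion, applied with $m$ in place of $\ell$, gives $\deg E_m|_C\le0$. Hence $\deg Q_j|_C\le-\deg V_j|_C$ for all $j\ge0$. Substituting in (3), we obtain
$$H\cdot C\le\kappa\,(\lambda_\ell\cdot C),\qquad\text{where }\ \kappa=\theta\Big(am\sum_j\operatorname{rk}V_j+br\Big)>0 .$$

The constant $\kappa$ depends neither on $C$ nor on $\ell$. By (F4), $\kappa\lambda_\ell-H$ is pseudo-effective for each $\ell$. By (4), so is the limit
$$\frac{\kappa}{(n+1)v}\,\lambda-H .$$
Therefore $\lambda$ is big. ∎

### Proof of (b)

Let $C\to T$ be any curve. The family pulled back to $C$ has uniformly K-stable geometric generic fibre. By (F1) and the last assertion of Proposition 1, with $\varepsilon$ chosen for this family, $\lambda_\ell\cdot C\ge0$ for all sufficiently divisible $\ell$. So $\lambda$ is nef by (4).

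Now assume that the variation is maximal over every subvariety. Let $T'$ be the normalization of a positive-dimensional subvariety of $T$. By (a), $\lambda|_{T'}$ is big. It is also nef, so $(\lambda|_{T'})^{\dim T'}>0$. By the Nakai–Moishezon criterion, $\lambda$ is ample. ∎

## 6. The variation hypothesis in (b)

This section is not used in the proof.

**Maximal variation over $T$ alone does not imply ampleness.** Fix distinct points $p_1,\dots,p_5\in\mathbb P^1$. Over $T_0=\mathbb P^1\times\mathbb P^1$, consider the family whose fibre at $(x,y)$ is
$$\Big(\mathbb P^1,\ \tfrac17(p_1+\dots+p_5+x+y)\Big).$$
On each fibre, $L$ has degree $1$. So every point has expected vanishing order $\int_0^1(1-z)\,dz=1/2$, and its log discrepancy is at least $4/7$. Thus $\delta\ge8/7$ on all geometric fibres.

Each isomorphism class occurs finitely often. Indeed, an isomorphism onto a given fibre sends $p_1,p_2,p_3$ into a given finite set, which leaves finitely many Möbius transformations, and each of them determines $x+y$.

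Now pull the family back to the blow-up $T$ of $T_0$ at a point. The new family has maximal variation and uniformly K-stable fibres, but $\lambda$ has degree zero on the exceptional curve.

**The hypothesis in (b) is necessary.** Suppose that all geometric fibres are uniformly K-stable and that some isomorphism class occurs infinitely often. The locus where it occurs is the image of an Isom scheme of finite type. So there is a curve $C\to T$ over which the family is generically trivial. A generic isomorphism between families of K-stable log Fano pairs over a smooth curve extends over the whole curve [BX, Theorem 1.1]. Hence the family over $C$ is trivial, and $\lambda\cdot C=0$.
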